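\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title{Non-Empty Bins with Simple Tabulation, One Ball at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a simple tabulation hash function with $c$ characters send $m$ balls to
$n$ bins. Aamand and Thorup proved that the probability that a given bin is
non-empty is within $m^{2-1/c}/n^2$ of its value under fully random hashing,
and within twice that if the bin depends on the hash of a query ball. We give
a short self-contained proof of their theorem. The balls are thrown one at a
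time, in any order, and each throw is analysed with a union bound. The proof
needs no ordering of the characters, no partition into groups and no dummy
balls. Averaging over the order of the throws also halves both bounds.
\end{abstract}

\section{Introduction}
Suppose that a hash function $h:U\to[n]=\{0,\dots,n-1\}$ places a set
$X\subseteq U$ of $m\geq1$ balls in $n$ bins. How likely is a given bin to
receive a ball? The answer determines the expected number of non-empty bins.
When the bin is the one containing a query ball, it also determines how often
a Bloom filter~\cite{Bloom} errs.

With a fully random $h$, each ball multiplies the probability that the bin is
still empty by $1-1/n$. The answer is therefore $p_0:=1-(1-1/n)^m$, and on
average $\mu_0:=np_0$ bins are non-empty.

Practical hash functions do not treat the balls independently. Aamand and
Thorup~\cite{AT} showed that simple tabulation nevertheless gives almost the
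same answer on every input. Their proof reveals the random tables in a
specially constructed order and analyses a modified process with added dummy
balls. Here we show that the calculation for fully random hashing can be
followed directly: each ball still multiplies the probability of an empty bin
by $1-1/n$, up to an error governed by the number of balls that share its
rarest character.

\subsection{Simple tabulation hashing}
In this scheme, due to Zobrist~\cite{Zobrist}, the keys are strings
$x=(x[0],\dots,x[c-1])$ in $U=\Sigma^c$ for a finite alphabet $\Sigma$, and the
$n=2^r\geq2$ bins are identified with $r$-bit strings. One fills $c$ tables
$h_0,\dots,h_{c-1}:\Sigma\to[n]$ with independent uniform entries and sets
\[
h(x)=h_0(x[0])\oplus\dots\oplus h_{c-1}(x[c-1]),
\]
with $\oplus$ standing for bitwise XOR. We use the words key and ball
interchangeably.

\subsection{Main Results}
\paragraph{The expected number of non-empty bins:}
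Our contribution is a new proof of the main theorem of~\cite{AT}.

\begin{thm}[Aamand and Thorup {\cite[Theorem 1.1]{AT}}]\label{main}
Let $h:U\to[n]$ be a simple tabulation hash function. Fix a set $X\subseteq U$
of $m$ balls and a bin $y$, and write $p=\Pr[y\in h(X)]$. Then
\[
|p-p_0|\leq\frac{m^{2-1/c}}{n^2}
\qquad\text{and}\qquad
\bigl|\E[|h(X)|]-\mu_0\bigr|\leq\frac{m^{2-1/c}}{n}.
\]
If instead $y$ is a function of $h(q)$ for a query ball $q\in U\setminus X$,
then $|p-p_0|\leq 2m^{2-1/c}/n^2$.
\end{thm}

We treat the two cases together, putting $\kappa=1$ for a fixed bin and
$\kappa=2$ when there is a query ball. The paper~\cite{AT} also has
concentration bounds for $|h(X)|$, which we do not revisit.

\paragraph{A sharper estimate:}
The proof works for every order of the balls. Averaging over the orders saves
a factor of two, and saves more when $m$ is much larger than $n$.

\begin{thm}\label{sharp}
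In both cases of Theorem~\ref{main},
\[
|p-p_0|\leq\frac{\kappa m^{1-1/c}}{n}\cdot\min\Bigl\{\frac{m}{2n},\,p_0\Bigr\}.
\]
\end{thm}

This gives the following form of~\cite[Corollary 1.2]{AT}, without the
Chernoff-type bounds used there.

\begin{cor}\label{rel}
For every $m$, we have
$\bigl|\E[|h(X)|]-\mu_0\bigr|/\mu_0=O\bigl((\log n)^{1-1/c}/n^{1/c}\bigr)$.
\end{cor}

\subsection{Projecting into Arbitrary Ranges}
To get a number of bins that is not a power of two, one lets each bin consist
of several hash values. The same proof covers this setting.

\begin{thm}[Aamand and Thorup {\cite[Theorem 1.6]{AT}}]\label{sets}
Let $h:U\to[2^r]$ be a simple tabulation hash function. Fix a set
$X\subseteq U$ of $m$ balls and a set $S\subseteq[2^r]$, and put
$\rho=|S|/2^r$. Then, with $\kappa=1$,
\[
\bigl|\Pr[h(X)\cap S=\emptyset]-(1-\rho)^m\bigr|\leq\kappa m^{2-1/c}\rho^2.
\]
If $S$ is a function of $h(q)$ for some $q\in U\setminus X$, the bound holds
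conditionally on $h(q)$ with $\kappa=2$.
\end{thm}

\subsection{Alternatives}
The only earlier proofs of Theorem~\ref{main} that we know are the two
in~\cite{AT}. Both start from a lemma of P\v{a}tra\c{s}cu and Thorup~\cite{PT},
which greedily orders the table entries so that revealing an entry settles the
hash values of a group of at most $m^{1-1/c}$ balls. The first proof pads each
group with adaptively chosen dummy balls, so that the padded process obeys a
product formula. It compares that product with $(1-1/n)^m$ through a convexity
lemma and an estimate for the exponential function. It then accounts for the
dummies by counting collisions within groups. A query ball requires a second
ordering. The other proof~\cite[Section 5]{AT} uses dummy hash values and a
Bonferroni inequality in place of the dummy balls and the collision count, and
keeps the remaining steps. Later work~\cite{AKKRT,HT} strengthens the tail and
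moment bounds for the load of a bin. Those bounds lose constant factors, so
they do not determine $p$ to within $o(1)$ when $m=n$.

The proof below has two steps. A union bound gives a recurrence for the
probability we want, so there is no modified process to construct, estimate
and undo. The errors in the recurrence are then summed by
Lemma~\ref{count}, which comes from expanding one product. This bound on an
average is what allows us to drop the ordering lemma.

Several ideas are borrowed. The peeling argument of Section~\ref{prelim} is
standard, and the use of rare characters, with the exponent $1-1/c$, comes
from~\cite{PT}. Giving each event a neighbourhood outside which it is
independent is the local approach to Poisson approximation of
Chen~\cite{Chen} and of Arratia, Goldstein and Gordon~\cite{AGG}. Adding events
one by one, and splitting the earlier ones into neighbours and others, is
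familiar from the local lemma~\cite{EL} and from Boppana and Spencer's proof
of Janson's inequality~\cite{BS}. Isaev et al.~\cite{IRZZ} give general
inequalities of the same kind as~\eqref{tele}. The point of this note is that
simple tabulation has such neighbourhoods, and that they are small on average.
No result from these papers is used in the proofs.

\section{Applications}
We mention Bloom filters, in the version studied in~\cite{AT}. Such a filter
stores the images of $X$ under $k$ independent hash functions as $n$-bit
arrays, and accepts a query $q$ if each function maps $q$ to a non-empty bin.
Taking $y=h(q)$ in Theorem~\ref{sharp} for each of the $k$ functions gives the
following.

\begin{cor}
With simple tabulation, a fixed $q\notin X$ is accepted with probability at
most $p_0^k\,(1+2m^{1-1/c}/n)^k$.
\end{cor}

For $m=O(n)$ and $k=o(n^{1/c})$, this is $1+o(1)$ times the fully random
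rate $p_0^k$.

\section{Preliminaries}\label{prelim}
Suppose that at some position $i$, the key $x$ differs from every key in a set
$Y$. Fixing all table entries except $h_i(x[i])$ then determines $h$ on $Y$
and leaves $h(x)$ uniform. So $h(x)$ is uniform and independent of the tuple
$(h(x'))_{x'\in Y}$, and we say that $x$ can be \textbf{peeled} from $Y$. Given
two or three distinct keys, look at a position where they do not all agree.
One of them is alone with its character there, and can be peeled from the
others. Hence any three distinct keys hash independently.

If there is a query ball, we fix $z\in[n]$ and from now on \emph{condition all
probabilities on $h(q)=z$}. This makes $y$ a fixed bin. Our bounds will not
depend on $z$, so averaging over $z$ removes the conditioning.

Let $X_{i,a}=\{x\in X:x[i]=a\}$. For $x\in X$, let $N(x)$ be a smallest one of
the sets $X_{i,x[i]}$, $i\in[c]$. If there is a query ball, we allow only
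positions $i$ with $x[i]\neq q[i]$; such a position exists because $q\notin X$.
We call the balls in $N(x)$ the \textbf{neighbours} of $x$. They do not depend
on $h$, and the relation need not be symmetric. For every $x\in X$:
\begin{itemize}
\item[(i)] $h(x)$ is uniform and independent of the tuple
$(h(x'))_{x'\in X\setminus N(x)}$;
\item[(ii)] $h(x)$ is independent of $h(x')$ for each single
$x'\in X\setminus\{x\}$.
\end{itemize}
Indeed, $x$ can be peeled from $(X\setminus N(x))\cup\{q\}$, and the three keys
$x,x',q$ hash independently, so both properties hold given $h(q)=z$. If there
is no query ball, omit $q$.

\section{Proofs of main results}
We need one counting lemma, proved in Section~\ref{tech}.

\begin{lemma}\label{count}
$\sum_{x\in X}|N(x)|\leq\kappa m^{2-1/c}$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
List the balls in any order $x_1,\dots,x_m$. Let $d_j$ be the number of
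neighbours of $x_j$ that come before it. Let $e_j$ be the probability that the
first $j$ balls all miss $y$, so that $e_0=1$ and $e_m=1-p$. For a given
$j\geq1$, consider the events
\begin{align*}
\cA&:\ \text{$x_j$ lands in $y$,}\\
\cE&:\ \text{all earlier balls miss $y$,}\\
\cF&:\ \text{all earlier balls outside $N(x_j)$ miss $y$.}
\end{align*}
We have $\cE\subseteq\cF$, and $\cF\setminus\cE$ requires one of the $d_j$
earlier neighbours to land in $y$. By a union bound, $\Pr[\cE]$ lies in the
interval
\[
\bigl[\,\Pr[\cF]-d_j/n,\ \Pr[\cF]\,\bigr].
\]
Conditioning on $\cA$ changes neither the probability of $\cF$, by~(i), nor
the probability that a given earlier neighbour lands in $y$, by~(ii). The same
union bound therefore puts $\Pr[\cE\mid\cA]$ in the same interval. Since
$e_{j-1}=\Pr[\cE]$ and $e_j=\Pr[\cE]-\frac1n\Pr[\cE\mid\cA]$, we get
\begin{equation}\label{step}
\Bigl|e_j-\Bigl(1-\frac1n\Bigr)e_{j-1}\Bigr|
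=\frac1n\,\bigl|\Pr[\cE]-\Pr[\cE\mid\cA]\bigr|\leq\frac{d_j}{n^2}.
\end{equation}
When multiplied by $(1-1/n)^{m-j}$ and summed over $j$, the differences
$e_j-(1-1/n)e_{j-1}$ telescope to $e_m-(1-1/n)^m=p_0-p$. Thus
\begin{equation}\label{tele}
|p-p_0|\leq\frac1{n^2}\sum_{j=1}^m d_j\Bigl(1-\frac1n\Bigr)^{m-j}.
\end{equation}
As $d_j\leq|N(x_j)|$, Lemma~\ref{count} bounds this by $\kappa m^{2-1/c}/n^2$.
Summing over the $n$ fixed bins gives the estimate for $\E[|h(X)|]$.
\end{proof}

The two refinements follow quickly.

\begin{proof}[\textbf{Proof of Theorem~\ref{sharp}}]
Average~\eqref{tele} over all $m!$ orders. A neighbour of $x$ comes before $x$
in at most half of them, so by Lemma~\ref{count} the average of $\sum_jd_j$ is
at most $\kappa m^{2-1/c}/2$. This gives the first bound. In a random order,
$x_j$ is uniform in $X$, so the same lemma bounds the average of each $d_j$ by
$\kappa m^{1-1/c}$. Since $\sum_{j=1}^m(1-1/n)^{m-j}=np_0$, this gives the
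second.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{rel}}]
Put $m_1=\lceil n\ln n\rceil$ and $\varepsilon=m_1^{1-1/c}/n\geq1/n$. It is
enough to show that $|p-p_0|\leq4\varepsilon p_0$ for each fixed bin. For
$m\leq m_1$, this follows from Theorem~\ref{sharp}. For $m>m_1$, apply that
theorem to $m_1$ of the balls. As $(1-1/n)^{m_1}\leq1/n$, these alone hit the
bin with probability at least $1-1/n-\varepsilon$. So $p$ and $p_0$ both lie
in $[1-2\varepsilon,1]$, and the claim follows because $p_0\geq1-1/n\geq1/2$.
\end{proof}

\subsection{Proof of the technical lemma}\label{tech}
\begin{proof}[\textbf{Proof of Lemma~\ref{count}}]
Put $w_i(a)=|X_{i,a}|$, except that $w_i(q[i])=m$ if there is a query ball.
For every position $i$ we then have $\sum_{a\in\Sigma}w_i(a)\leq\kappa m$, and
$|N(x)|\leq w_i(x[i])$ for all $x\in X$. Hence
\[
\sum_{x\in X}|N(x)|^c
\leq\sum_{x\in\Sigma^c}\,\prod_{i\in[c]}w_i(x[i])
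=\prod_{i\in[c]}\,\sum_{a\in\Sigma}w_i(a)
\leq(\kappa m)^c.
\]
H\"older's inequality now gives
$\sum_{x\in X}|N(x)|\leq m^{1-1/c}\cdot\kappa m$.
\end{proof}

\section{Bins made of several hash values}
\begin{proof}[\textbf{Proof of Theorem~\ref{sets}}]
After conditioning on $h(q)$, if there is a query ball, the set $S$ is fixed.
We may assume $\rho>0$, since the claim is trivial otherwise. In the proof of
Theorem~\ref{main}, read ``lands in $y$'' as ``hashes into $S$'' and ``miss
$y$'' as ``hash outside $S$''. Each ball hashes into $S$ with probability
$\rho$, and properties (i) and (ii) do not mention the bin. So~\eqref{step}
and~\eqref{tele} hold with $\rho$ in place of $1/n$, and Lemma~\ref{count}
gives
\[
\bigl|\Pr[h(X)\cap S=\emptyset]-(1-\rho)^m\bigr|
\leq\rho^2\sum_{j=1}^md_j\leq\kappa m^{2-1/c}\rho^2.\qedhere
\]
\end{proof}

\end{document}
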